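\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\pd}{\partial}
\newcommand{\Un}{\mathrm U(n)}
\newcommand{\cL}{\mathcal L}
\newcommand{\Up}{\Upsilon}
\newcommand{\an}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A short proof of the existence of Hamiltonian stationary
Lagrangian tori in K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Lagrangian submanifold is Hamiltonian stationary if Hamiltonian
flows preserve its volume to first order. Y.-I.~Lee proved that a
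non-degenerate critical point of a weighted sum of holomorphic
sectional curvatures of a K\"ahler manifold gives rise to a smooth
family of small, pairwise disjoint, Hamiltonian stationary tori. We
give a short self-contained proof, for all dimensions and all radii.
It does not require the Taylor coefficients of the metric in Darboux
coordinates to be computed. The tori come from one application of the
implicit function theorem, and their smoothness and the estimate for
their position follow from the uniqueness in that theorem.
\end{abstract}

\section{Introduction}\label{s1}

A compact Lagrangian in a K\"ahler manifold $(M,\omega,g)$ is
\emph{Hamiltonian stationary} if the first variation of its volume
vanishes along every Hamiltonian vector field. The notion is due to Oh
\cite{Oh1,Oh2}, and the basic examples are the tori
\[
T_a=\{z\in\C^n:|z_j|=a_j,\ j=1,\dots,n\},\qquad a_1,\dots,a_n>0.
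\]
Oh \cite[Th.~IV]{Oh2} showed that they are \emph{rigid}: all their
Hamiltonian Jacobi fields come from translations and unitary maps.

Joyce, Lee and Schoen \cite{JLS} transplanted small copies of any
compact rigid example into any compact symplectic manifold with a
compatible metric. They first solve the equation modulo the Jacobi
fields at every point and unitary frame, and then take a critical
point of the resulting volume function on the frame bundle. That
critical point is found by compactness, so its position is unknown.

Lee \cite[Th.~4.4]{Lee} located it for tori in K\"ahler manifolds. Let
$U$ be the bundle of unitary frames $u=(p,\upsilon)$, where $p\in M$
and $\upsilon:\C^n\to T_pM$ is a complex linear isometry. Let $K_j(u)$
be the sectional curvature of the image under $\upsilon$ of the $j$th
complex coordinate line. The function
\begin{equation}\label{eF}
F(u)=\sum_{j=1}^n a_j^2K_j(u)
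\end{equation}
descends to $U/T^n$, where $T^n\subset\Un$ is the diagonal subgroup.
It equals $\sum a_j^2R_{j\bar jj\bar j}(p)$ up to a positive factor
that depends only on conventions. Our purpose is to give a simpler
proof of her theorem.

\medskip
\noindent\textbf{Theorem \ref{main}} (Lee). \emph{Let $M$ be a
K\"ahler manifold of complex dimension $n$, and let $[u_0]\in U/T^n$
be a non-degenerate critical point of $F$. Then there are a smooth
curve $(p(t),[\upsilon(t)])$ in $U/T^n$ starting at $[u_0]$ and, for
small $t>0$, a smooth family of embedded Hamiltonian stationary
Lagrangian tori $L_t$ with radii $(ta_1,\dots,ta_n)$, centred at
$p(t)$ and positioned by any representative of $[\upsilon(t)]$. The
distance from $(p(t),[\upsilon(t)])$ to $[u_0]$ is at most $ct^2$, and
the tori are pairwise disjoint.}
\medskip

The terms in this statement are made precise in \S\ref{s3} and
\S\ref{s4}. Lee gives two proofs, and the second \cite[\S5]{Lee} is
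the simplest earlier proof that we know. It expands the volume
function of \cite{JLS} in $t$. It relies on Darboux coordinates in
which the metric has been computed through third order
\cite[Prop.~2.3]{Lee}, on the reduction theory of
\cite[\S\S4--6]{JLS}, on an equivariant Lagrangian neighbourhood
theorem, and on Oh's rigidity theorem. We assume none of these. The
savings are as follows.
\begin{itemize}
\item We use neither holomorphic normal coordinates nor an expansion
of Moser's flow. In \emph{any} Darboux chart with $g=g_0+O(|z|^2)$,
averaging over $T_a$ leaves just the second derivatives of $g$ that
make up the curvatures $K_j$ (Lemma~\ref{lcurv}).
\item No reduced volume function is constructed or estimated. The
frame and the shape of the torus are found together, from one system
with a triangular linearization.
\item The symmetries of that system replace both elliptic regularity
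and the computation of terms of order $t^3$. Translations of the torus
give smoothness, and $t\mapsto-t$ gives the bound $ct^2$.
\item Action--angle coordinates make the nearby Lagrangians explicit.
Rigidity then reduces to the inequality $N(N+1)\ge0$ for integers $N$,
and no formula for mean curvature or its variation is needed.
\end{itemize}

Several ideas are borrowed. Moving the centre to remove the
obstruction goes back to Ye's work on constant mean curvature spheres
\cite{Ye}. Butscher and Corvino \cite{BuCo} applied it to Hamiltonian
stationary tori for $n=2$, with a criterion stated in terms of Ricci
curvature. Our charts are those of \cite[Prop.~3.2]{JLS}, and Step~3
of our proof adapts the variational argument of \cite[\S6]{JLS}. The
role of $F$ as the second order term of the volume was found by Lee
\cite[Prop.~5.3]{Lee}, and Lemma~\ref{llin} is Oh's result; both are
proved directly here. Obtaining regularity from a translation
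parameter is known as Angenent's trick \cite{An}. Scales of both signs
also occur in work on small spheres, for instance \cite{Me}. For
Hamiltonian stationary tori in toric geometry, where action--angle
coordinates are standard, see \cite{LeRo}.

In \S\ref{s2} we describe the Lagrangian graphs and the charts. The
volume of the approximate examples is computed in \S\ref{s3}, and the
theorem is proved in \S\ref{s4}.

\section{Notation and Darboux charts}\label{s2}

\subsection{Lagrangian graphs and Hamiltonian variations}

\begin{dfn}
The Hamiltonian vector field $v_h$ of a function $h$ is given by
$\omega(v_h,\cdot)=\dd h$. A compact Lagrangian $L$ is
\emph{Hamiltonian stationary} if the first variation of its volume
along $v_h$ is zero for every smooth $h$ defined near $L$.
\end{dfn}

Identify $T^n$ with $(\R/2\pi\Z)^n$, so that $\gamma\in T^n$ acts on
$\C^n$ by $\gamma z=(e^{i\gamma_j}z_j)_j$. Integrals over $T^n$ and
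the $L^2$ product $\an{\cdot,\cdot}$ refer to the invariant
probability measure. For a function $f$ on $T^n$ put
$\pd_jf=\pd f/\pd\theta_j$ and $\tau_\gamma f=f(\cdot+\gamma)$.

In the coordinates $z_j=\sqrt{2\mu_j}\,e^{i\theta_j}$ the Euclidean
structures are
\[
\omega_0=\sum_j\dd\mu_j\wedge\dd\theta_j,\qquad
g_0=\sum_j\Bigl(2\mu_j\,\dd\theta_j^2+\frac{\dd\mu_j^2}{2\mu_j}\Bigr).
\]
For a $C^1$-small real function $f$ on $T^n$, the graph
$\mu_j=\frac12a_j^2+\pd_jf$ is parametrized by the embedding
\[
\iota_f(\theta)=\Bigl(\sqrt{a_j^2+2\pd_jf(\theta)}\;
e^{i\theta_j}\Bigr)_{j=1}^n .
\]
It is Lagrangian, since $\iota_f^*\omega_0=\dd(\dd f)=0$. We have
$\iota_0(T^n)=T_a$ and
\begin{equation}\label{erot}
\gamma\,\iota_{\tau_\gamma f}(\theta)=\iota_f(\theta+\gamma).
\end{equation}

\begin{lem}\label{lham}
Let $f$ be smooth, let $h$ be a smooth function near $\iota_f(T^n)$,
and put $\phi=h\circ\iota_f$. Then along $\iota_f$ the fields $v_h$
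and $v=\frac{\dd}{\dd s}\iota_{f+s\phi}|_{s=0}$ differ by a tangent
field.
\end{lem}

\begin{proof}
As $v=\sum\pd_j\phi\,\pd/\pd\mu_j$, both $\omega_0(v,\cdot)$ and
$\omega_0(v_h,\cdot)$ pull back to $\dd\phi$. So $v-v_h$ is
$\omega_0$-orthogonal to a Lagrangian tangent space, and hence lies in
it.
\end{proof}

\subsection{Darboux charts}

The theorem is local. From now on $U$ denotes the bundle of unitary
frames over a relatively compact open neighbourhood of the base point
of $u_0$. The group $\Un$ acts by
$(p,\upsilon)\gamma=(p,\upsilon\circ\gamma)$.

\begin{prop}\label{pchart}
There are a ball $B\subset\C^n$ about $0$ and embeddings
$\Up_u:B\to M$, depending smoothly on $u=(p,\upsilon)\in U$, such that
\begin{itemize}
\item[\rm(i)] $\Up_u(0)=p$ and $\dd\Up_u|_0=\upsilon$;
\item[\rm(ii)] $\Up_{u\gamma}=\Up_u\circ\gamma$ for $\gamma\in\Un$;
\item[\rm(iii)] $\Up_u^*\omega=\omega_0$ and
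$\Up_u^*g=g_0+O(|z|^2)$.
\end{itemize}
\end{prop}

\begin{proof}
In the normal coordinates $\psi=\exp_p\circ\,\upsilon$ the Christoffel
symbols vanish at $0$. Since $g$ and $\omega$ are parallel, both
$\psi^*g-g_0$ and $\Omega=\psi^*\omega-\omega_0$ are $O(|z|^2)$. We
apply Moser's argument \cite{Mo}. The closed form $\Omega$ has the
primitive
$\zeta_z=\int_0^1r\,\Omega_{rz}(z,\cdot)\,\dd r=O(|z|^3)$. For
$0\le s\le1$ define $X_s$ near $0$ by
$(\omega_0+s\Omega)(X_s,\cdot)=-\zeta$. Then $X_s=O(|z|^3)$, so its
flow $\varphi_s$ exists up to $s=1$ on a ball independent of $u$, and
$\varphi_s(z)=z+O(|z|^3)$. Moreover
\[
\tfrac{\dd}{\dd s}\,\varphi_s^*(\omega_0+s\Omega)
=\varphi_s^*(\Omega-\dd\zeta)=0 .
\]
Thus $\Up_u=\psi\circ\varphi_1$ satisfies (i) and (iii). Every step is
smooth in $u$ and commutes with unitary changes of coordinates, which
gives (ii).
\end{proof}

Fix any family with these properties. For example, the charts of
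\cite[Prop.~2.3]{Lee} would serve equally well.

\section{Approximate examples and their volume}\label{s3}

For small $t\ne0$ and small $f$, consider the embedded Lagrangian
torus
\[
L(t,u,f)=\Up_u\bigl(t\,\iota_f(T^n)\bigr)\subset M,
\qquad u=(p,\upsilon).
\]
Its $j$th coordinate circle bounds a disc of symplectic area
$\pi t^2a_j^2$ in the chart, whatever $f$ is. For $t>0$ we say that it
has \emph{radii} $(ta_1,\dots,ta_n)$, is \emph{centred} at $p$ and is
\emph{positioned} by $\upsilon$. The approximate examples are the tori
$L(t,u,0)$.

Let $g_{t,u}$ be the metric whose coefficients at $z$ are those of
$\Up_u^*g$ at $tz$. The map $z\mapsto\Up_u(tz)$ pulls $(\omega,g)$
back to $(t^2\omega_0,t^2g_{t,u})$. So for $t\neq0$ the volume of
$L(t,u,f)$, divided by the Euclidean volume of $tT_a$, is
\begin{equation}\label{eV}
V(t,u,f)=\int_{T^n}A,\qquad
A=\frac{\sqrt{\det(\iota_f^*g_{t,u})}}{a_1\cdots a_n}.
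\end{equation}
The integrand $A$ is a smooth function of $(t,u,\theta,\pd f,\pd^2f)$,
also at $t=0$. By Proposition~\ref{pchart}(iii) and Taylor's theorem,
$A=A_0+t^2A_1$, where $A_1$ is smooth and $A_0$ is the Euclidean
integrand, which is independent of $t$ and $u$. Accordingly
\begin{equation}\label{eW}
V(t,u,f)=V_0(f)+t^2\,W(t,u,f).
\end{equation}

\begin{lem}\label{lcurv}
$W(0,u,0)=-\frac18F(u)$.
\end{lem}

\begin{proof}
Write the matrix of $\Up_u^*g$ in the real coordinates of $\C^n$ as
$G=I+q+O(|z|^3)$, where the entries of $q$ are quadratic forms. The
vectors $e_j=a_j^{-1}\pd_j\iota_0$ are a $g_0$-orthonormal frame of
$T_a$, so
\begin{equation}\label{etr}
W(0,u,0)=\frac12\sum_j\int_{T^n}q(e_j,e_j).
\end{equation}
Let $J_0$ be multiplication by $i$. Compatibility of $G$ with
$\omega_0$ means $GJ_0G=J_0$. The quadratic part of this identity is
$qJ_0+J_0q=0$, whence $q(J_0v,J_0v)=-q(v,v)$.

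Fix $j$, write $z_j=x+iy$, and put
\[
\alpha=q(\pd_x,\pd_x)=-q(\pd_y,\pd_y),\qquad\beta=q(\pd_x,\pd_y).
\]
Since $e_j=-\sin\theta_j\,\pd_x+\cos\theta_j\,\pd_y$, we have
$q(e_j,e_j)=-\alpha\cos2\theta_j-\beta\sin2\theta_j$. On $T_a$ we have
$x=a_j\cos\theta_j$ and $y=a_j\sin\theta_j$. Only the $x^2$ and $y^2$
terms of $\alpha$ and the $xy$ term of $\beta$ survive integration in
$\theta_j$, and they give
\[
\int_{T^n}q(e_j,e_j)=-\frac{a_j^2}{4}
\Bigl(\pd_x\pd_y\beta-\tfrac12\pd_y^2\alpha
+\tfrac12\pd_x^2\alpha\Bigr).
\]
The bracket is the value at $0$ of
$\pd_x\pd_yG_{xy}-\frac12\pd_y^2G_{xx}-\frac12\pd_x^2G_{yy}$. As
$G(0)=I$ and $\dd G(0)=0$, this is the coordinate formula for the
sectional curvature of the $(x,y)$-plane, which is $K_j(u)$. Now
substitute in \eqref{etr}.
\end{proof}

\section{Perturbation to stationary tori}\label{s4}

Let $P(t,u,f)$ be the Euler--Lagrange expression of \eqref{eV}, so
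that
\[
\tfrac{\dd}{\dd s}V(t,u,f+s\phi)\big|_{s=0}=\an{P(t,u,f),\phi}.
\]
By Lemma~\ref{lham}, for smooth $f$ the first variation of the
normalized $g_{t,u}$-volume of $\iota_f$ along $v_h$ is
\begin{equation}\label{efirst}
\an{P(t,u,f),\,h\circ\iota_f}.
\end{equation}
In particular, $L(t,u,f)$ is Hamiltonian stationary if $P(t,u,f)=0$.

Fix an integer $m>n/2$, and write $H^m$ for the Sobolev space on
$T^n$. We use two standard facts \cite{Pa}. First, $H^m$ embeds
continuously in $C^0$. Second, if $\mathcal O\subset\R^N$ is open and
$\Psi$ is smooth on $T^n\times\mathcal O$, then $w\mapsto\Psi(\cdot,w)$
is a smooth map from the open set of $\mathcal O$-valued $H^m$ maps to
$H^m$. Now $P$ is a smooth function of $t,u,\theta$ and the
derivatives of $f$ of order at most four. Hence, for small $t$ and
small $f\in H^{m+4}$, both $P(t,u,f)\in H^m$ and $W(t,u,f)\in\R$
depend smoothly on $(t,u,f)$.

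By \eqref{eW}, $P(t,u,f)=P_0(f)+t^2P_1(t,u,f)$ with $P_1$ smooth. Let
$\cL$ be the linearization of $P_0$ at $0$. Write $H^m_\perp$ for the
$L^2$-orthogonal complement of $\Ker\cL$ in $H^m$, and $\Pi$ for the
$L^2$-orthogonal projection onto it.

\begin{lem}\label{llin}
We have $P_0(0)=0$. The space $\Ker\cL$ is spanned by the functions
$h\circ\iota_0$, where $h$ is a constant, a real linear function or a
Hermitian form on $\C^n$. The projection $\Pi$ commutes with
translations, and $\cL:H^{m+4}_\perp\to H^m_\perp$ is an isomorphism.
\end{lem}

\begin{proof}
Put $b_j=a_j^{-2}$ and $\rho_j=a_j^2+2\pd_jf$. Then
$\iota_f^*g_0=\sum_j\bigl(\rho_j\,\dd\theta_j^2
+\rho_j^{-1}(\dd\pd_jf)^2\bigr)$. Modulo terms of third order in $f$,
\begin{align*}
A_0&\equiv\prod_j(1+2b_j\pd_jf)^{1/2}\cdot
\Bigl(1+\frac12\sum_{j,l}b_jb_l(\pd_j\pd_lf)^2\Bigr)\\
&\equiv1+\sum_jb_j\pd_jf+\frac12\Bigl(\sum_jb_j\pd_jf\Bigr)^2
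-\sum_jb_j^2(\pd_jf)^2+\frac12\sum_{j,l}b_jb_l(\pd_j\pd_lf)^2 .
\end{align*}
The linear term integrates to zero, so $P_0(0)=0$. The quadratic terms
show that $\cL e^{ik\cdot\theta}=\lambda(k)e^{ik\cdot\theta}$ for
$k\in\Z^n$, where
\begin{align*}
\lambda(k)&=\Bigl(\sum_jb_jk_j^2\Bigr)^2+\Bigl(\sum_jb_jk_j\Bigr)^2
-2\sum_jb_j^2k_j^2\\
&=\sum_jb_j^2\,k_j^2(k_j^2-1)
+\sum_{j\ne l}b_jb_l\,k_jk_l(k_jk_l+1).
\end{align*}
Every term in the last line is nonnegative. So $\lambda(k)=0$ exactly
when all $k_j$ lie in $\{0,\pm1\}$ and no two nonzero entries have the
same sign. The corresponding modes are $1$, $e^{\pm i\theta_j}$ and
$e^{i(\theta_j-\theta_l)}$, which proves the claims about $\Ker\cL$
and $\Pi$. For all other $k$ we have $\lambda(k)>0$, and the first
line then gives $\lambda(k)\ge c(1+|k|)^4$ with $c>0$. Thus $\cL$ is
inverted by dividing Fourier coefficients by $\lambda(k)$.
\end{proof}

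\begin{thm}\label{main}
Let $(M,\omega,g)$ be a K\"ahler manifold of complex dimension $n$,
not necessarily compact. Let $a_1,\dots,a_n>0$, and let
$[u_0]\in U/T^n$ be a non-degenerate critical point of the function
$F$ in \eqref{eF}. Then there are $\delta>0$, a smooth curve
$u:(-\delta,\delta)\to U$ with $u(0)=u_0$, and functions
$f^t\perp\Ker\cL$, jointly smooth in $(t,\theta)$, such that the
embedded Lagrangian tori
\[
L_t=L(t,u(t),f^t),\qquad0<t<\delta,
\]
of radii $(ta_1,\dots,ta_n)$ have the following properties.
\begin{itemize}
\item[\rm(a)] Each $L_t$ is Hamiltonian stationary.
\item[\rm(b)] Every representative of $[u(t)]$ gives the same torus:
$L_t=L(t,u(t)\gamma,\tau_\gamma f^t)$ for all $\gamma\in T^n$.
\item[\rm(c)] $\dist([u(t)],[u_0])\le ct^2$, and
$\|f^t\|_{C^k}\le c_kt^2$ for every $k$.
\item[\rm(d)] The tori $L_t$ are pairwise disjoint.
\end{itemize}
\end{thm}

Property (b) is what is called $T^n$-invariance in \cite{Lee}; the
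group acts on the frames, not on $M$.

\begin{proof}
We decrease $\delta$ when necessary.

\smallskip
\noindent\emph{Step 1: the implicit function theorem.}
Take coordinates $\eta$ on $U/T^n$ centred at $[u_0]$, and a local
section $\sigma(\eta)$ of $U\to U/T^n$ with $\sigma(0)=u_0$. Consider
the system
\begin{equation}\label{esys}
\frac{\pd}{\pd\eta}\,W(t,\sigma(\eta)\gamma,f)=0,\qquad
\Pi P(t,\sigma(\eta)\gamma,f)=0
\end{equation}
for the unknowns $\eta$ and $f\in H^{m+4}_\perp$, with parameters
$(t,\gamma)\in\R\times T^n$. At $(t,\gamma)=(0,0)$ the second equation
is $\Pi P_0(f)=0$, which does not involve $\eta$. By
Lemmas~\ref{lcurv} and~\ref{llin}, $(\eta,f)=(0,0)$ is then a
solution, and the derivative of the system in $(\eta,f)$ there is the
invertible operator
\[
\begin{pmatrix}-\frac18\Hess F&*\\0&\cL\end{pmatrix}.
\]
So there are $r,\delta>0$ such that, for $|t|,|\gamma|<\delta$, the
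system has exactly one solution with $|\eta|<r$ and
$\|f\|_{H^{m+4}}<r$, and this solution is smooth in $(t,\gamma)$. Let
$(\eta(t),f^t)$ be the solution at $(t,0)$, and put
$u(t)=\sigma(\eta(t))$.

\smallskip
\noindent\emph{Step 2: symmetry.}
The element $\kappa=(\pi,\dots,\pi)$ of $T^n$ acts on $\C^n$ as $-1$.
Hence \eqref{erot} gives
\begin{equation}\label{esym}
L(t,u\gamma,\tau_\gamma f)=L(t,u,f)=L(-t,u,\tau_\kappa f),
\end{equation}
and in particular (b). Both substitutions therefore preserve $V$. By
\eqref{eW} and continuity at $t=0$ they preserve $V_0$ and $W$ too,
and they replace $P$ by $\tau_\gamma P$ and $\tau_\kappa P$
respectively. Translations preserve Sobolev norms and commute with
$\Pi$. By uniqueness, the solution of \eqref{esys} is thus
\[
(\eta(t),\tau_\gamma f^t)\ \text{ at }(t,\gamma),\qquad
(\eta(t),\tau_\kappa f^t)\ \text{ at }(-t,0).
\]
The first formula shows that $(t,\gamma)\mapsto\tau_\gamma f^t$ is a
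smooth map into $H^{m+4}$. Evaluation at any point $\theta$ is bounded
and linear, so $f^t(\theta+\gamma)$ is smooth in $(t,\gamma)$. That
is, $f^t(\theta)$ is jointly smooth.

The second formula shows that $\eta(t)$ is even, so $\eta(t)=O(t^2)$.
Differentiating $\Pi(P_0(f^t)+t^2P_1(t,u(t),f^t))=0$ at $t=0$ gives
$\cL(\pd_tf^t|_{t=0})=0$, hence $\pd_tf^t|_{t=0}=0$. As $f^0=0$, this
proves (c).

\smallskip
\noindent\emph{Step 3: the tori are stationary.}
Let $t>0$ and put $E_t=P(t,u(t),f^t)$. By \eqref{esys},
$E_t\in\Ker\cL$. We must show that $E_t=0$.

First, $u(t)$ is a critical point of $V(t,\cdot,f^t)$ on $U$. Along
the section $\sigma$ this is the first equation of \eqref{esys}. Along
the $T^n$-orbit we have
$V(t,u(t)\gamma,f^t)=V(t,u(t),\tau_{-\gamma}f^t)$ by \eqref{esym}. The
derivative in $\gamma_j$ at $0$ is $-\an{E_t,\pd_jf^t}$, which
vanishes because $\pd_jf^t\perp\Ker\cL$.

Now let $\xi$ be a smooth vector field on $U$, and let $s\mapsto c(s)$
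be its integral curve with $c(0)=u$. The maps
$\Up_u^{-1}\circ\Up_{c(s)}$ preserve $\omega_0$. Their derivative at
$s=0$ is therefore the Hamiltonian field of a unique function $h_u$ on
$B$ with $h_u(0)=0$, and $h_u(z)$ is smooth in $(u,z)$. In the
rescaled chart $z\mapsto\Up_u(tz)$ this field has
$\omega_0$-Hamiltonian $t^{-2}h_u(tz)$. The derivative of
$V(t,\cdot,f^t)$ along $\xi$ is the first variation along this field,
and it vanishes at $u(t)$. So \eqref{efirst} gives
\begin{equation}\label{eorth}
\an{E_t,\;h_{u(t)}(t\,\iota_{f^t})}=0 .
\end{equation}
We use two kinds of $\xi$.
\begin{itemize}
\item Let $\xi$ be generated by $X\in\mathfrak u(n)$. By
Proposition~\ref{pchart}(ii), $h_u$ is the Hermitian form
$Q(z)=\frac12\omega_0(Xz,z)$, and every Hermitian form arises in this
way. Here $t^{-2}h_{u(t)}(t\,\iota_{f^t})\to Q\circ\iota_0$ uniformly
as $t\to0$.
\item Given $w\in\C^n$, choose $\xi$ whose value at
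$u_0=(p_0,\upsilon_0)$ projects to $\upsilon_0w\in T_{p_0}M$. By
Proposition~\ref{pchart}(i), $\dd h_{u_0}|_0=\omega_0(w,\cdot)$, which
is an arbitrary real linear function. Here
$t^{-1}h_{u(t)}(t\,\iota_{f^t})\to\omega_0(w,\iota_0)$ uniformly as
$t\to0$.
\end{itemize}
Also $\an{E_t,1}=0$, since adding a constant to $f$ does not change
$V$. By Lemma~\ref{llin} and \eqref{eorth}, we can thus choose
finitely many functions orthogonal to $E_t$ which converge to a basis
of $\Ker\cL$ as $t\to0$. For small $t$ their orthogonal projections to
$\Ker\cL$ are still a basis. Since $E_t\in\Ker\cL$, it follows that
$E_t=0$. This proves (a).

\smallskip
\noindent\emph{Step 4: the tori are disjoint.}
In the fixed chart $\Up_{u_0}$ the family is parametrized by the
smooth map
\[
Z(t,\theta)=\Up_{u_0}^{-1}\circ\Up_{u(t)}
\bigl(t\,\iota_{f^t}(\theta)\bigr).
\]
Since $\eta(t)=O(t^2)$, we have $Z=t\,\iota_0+O(t^2)$. So $Z=tY$ with
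$Y$ smooth and $Y(0,\cdot)=\iota_0$. The map
\[
(t,\theta)\longmapsto\bigl(t|Y_1|,\arg Y_1,\dots,\arg Y_n\bigr)
\in\R\times T^n
\]
is the identity on $\{0\}\times T^n$, and its differential there is
triangular with diagonal $(a_1,1,\dots,1)$. As $T^n$ is compact, it is
injective on $(-\delta,\delta)\times T^n$ for small $\delta$. For
$t>0$ it equals $(|Z_1|,\arg Z_1,\dots,\arg Z_n)$. Hence $Z$ is
injective on $(0,\delta)\times T^n$, which proves (d).
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} S.~B. Angenent, \emph{Nonlinear analytic semiflows},
Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.

\bibitem{BuCo} A. Butscher and J. Corvino, \emph{Hamiltonian
stationary tori in K\"ahler manifolds}, arXiv:0811.2829, 2008.

\bibitem{JLS} D. Joyce, Y.-I. Lee and R. Schoen, \emph{On the
existence of Hamiltonian stationary Lagrangian submanifolds in
symplectic manifolds}, Amer. J. Math. 133 (2011), 1067--1092.
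Numbering as in arXiv:0902.3338.

\bibitem{Lee} Y.-I. Lee, \emph{The existence of Hamiltonian stationary
Lagrangian tori in K\"ahler manifolds of any dimension}, Calc. Var.
Partial Differential Equations 45 (2012), 231--251. Numbering as in
arXiv:1001.3861.

\bibitem{LeRo} E. Legendre and Y. Rollin, \emph{Hamiltonian stationary
Lagrangian fibrations}, arXiv:1606.05886, 2016.

\bibitem{Me} J.-H. Metsch, \emph{On the conditional existence of
foliations by CMC and Willmore type half-spheres}, arXiv:2302.01085,
2023.

\bibitem{Mo} J. Moser, \emph{On the volume elements on a manifold},
Trans. Amer. Math. Soc. 120 (1965), 286--294.

\bibitem{Oh1} Y.-G. Oh, \emph{Second variation and stabilities of
minimal Lagrangian submanifolds in K\"ahler manifolds}, Invent. Math.
101 (1990), 501--519.

\bibitem{Oh2} Y.-G. Oh, \emph{Volume minimization of Lagrangian
submanifolds under Hamiltonian deformations}, Math. Z. 212 (1993),
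175--192.

\bibitem{Pa} R.~S. Palais, \emph{Foundations of Global Non-linear
Analysis}, Benjamin, New York, 1968.

\bibitem{Ye} R. Ye, \emph{Foliation by constant mean curvature
spheres}, Pacific J. Math. 147 (1991), 381--396.

\end{thebibliography}
\end{document}
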